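# A short proof of the Liu–Lin normal form theorem for control-affine systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Lin obtained a normal form for control-affine systems that need not be square or invertible and need not have a vector relative degree. The difficult point is the independence of the proposed coordinates. They assume it in one version of their theorem and prove it by a long induction in the other. We prove both versions in about a page. After one feedback, the differentials of the coordinates at the origin form Jordan chains of a single matrix, and independence follows at once. A further paragraph shows that the independence assumption in the first version is redundant.

## 1. Known results and what is new

Consider

$$\dot x=f(x)+g(x)u,\qquad y=h(x),\qquad u\in\mathbb R^m,\ y\in\mathbb R^p,\tag{1}$$

where $f,g,h$ are smooth on an open set $U\subset\mathbb R^n$ containing $0$, with $f(0)=0$ and $h(0)=0$.

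For square invertible systems, normal forms made of interconnected chains of integrators are due to Byrnes and Isidori [3], [4, §6.1] locally, and to Schwartz, Isidori and Tarn [5] globally. X. Liu and Z. Lin [1] removed squareness and invertibility. They also arranged that the input of a chain of length $q$ enters the other chains only from the $q$-th integrator on. This normal form is the main result of the monograph [2], whose later chapters apply it. We follow the numbering of [2], where it has two versions.

- **Theorem 3.2.1** assumes constant ranks on $U$. It also assumes that the proposed coordinates have independent differentials (*Assumption B*). That assumption is verified for constant multipliers by a Lie bracket computation [2, §3.6.1]. Theorem 3.2.2 is a supplement for the involutive case.
- **Theorem 3.3.1** assumes constant ranks only on nested zero-output sets. Independence at the origin is proved by induction on the steps of the algorithm, expanding multiple sums with variable coefficients [2, §3.6.5].

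The closest recent result is due to Zhaobo Liu [7, Theorem 2]. For square systems with a globally regular inversion algorithm of full input rank, he proves that the analogous coordinate map is a submersion. He constructs a local right inverse from trajectories that track interpolated references. His algorithm allows multipliers depending on output derivatives, but his result covers neither non-invertible systems nor the zero-output hypotheses.

**What is new.**

1. Section 3 gives one short proof of all three theorems of [2]. The chain equations come from multiplying one identity by a constant row, without the block and permutation matrices of [2]. Independence at the origin takes a few lines of linear algebra, with no induction, brackets or tracking.
2. Section 4 removes Assumption B, for arbitrary $m$, $p$ and multipliers.
3. Section 5 computes the chain lengths from the linearization of (1). Their independence of all choices follows without the comparison of two runs of the algorithm in [2, §3.6.4].

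The tools are classical. Using a feedback that makes the chain coordinates evolve linearly is a device found in [6, 7]. Step 3 below is the reasoning behind the Popov–Belevitch–Hautus test [8]. Section 4 is an integrated form of the familiar triangular pairing between differentials and iterated brackets [4, §§4.1, 5.1]. The only results we use without proof are the inverse function theorem, Frobenius' theorem (for the involutive supplement) and the existence of smooth local flows (in Section 4).

## 2. The statement

For a smooth vector-valued function $\theta$, write

$$L_f\theta=d\theta\,f,\qquad L_g\theta=d\theta\,g,\qquad \dot\theta=L_f\theta+(L_g\theta)u .$$

Thus $\dot\theta$ is a function of $(x,u)$. For a matrix $b$ of full row rank, put $b^+=b^T(bb^T)^{-1}$. Empty matrices are allowed.

### The algorithm of [1, 2]

Start with $\Theta_0=h$, with $\Omega_0$ empty, and with $\rho_0=0$. At step $k$, choose a constant invertible matrix $\binom{R_k}{S_k}$ and put

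$$\Omega_k=\binom{\Omega_{k-1}}{R_k\Theta_{k-1}} .$$

Let $\rho_k$ be the number of components of $\Omega_k$. The regularity hypothesis is that the choice can be made so that, at every point of a set $X_k$, the matrix $L_g\Omega_k$ has full row rank and its row space contains the rows of $S_kL_g\Theta_{k-1}$. Take smooth matrices $P_k,W_k$ with

$$S_kL_g\Theta_{k-1}=P_kL_g\Omega_k+W_k,\qquad W_k=0\text{ on }X_k,$$

for example $P_k=(S_kL_g\Theta_{k-1})(L_g\Omega_k)^+$. Then define

$$\Theta_k=S_kL_f\Theta_{k-1}-P_kL_f\Omega_k .$$

Note that $\Theta_k(0)=0$. The last two displays together say that

$$S_k\dot\Theta_{k-1}=\Theta_k+P_k\dot\Omega_k+W_ku.\tag{2}$$

The two versions differ only in the sets $X_k$.

- **(I) Regular system.** Here $X_k=U$.
- **(II) Regular point.** Here $X_k$ is the connected component of $0$ in $\{\Theta_0=0,\dots,\Theta_{k-1}=0\}\cap O_k$, for some neighbourhood $O_k$ of $0$. This version is local. We shrink $U$ around $0$ so that everything is defined on $U$ and each $L_g\Omega_k$ has full row rank there.

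The algorithm stops at the first $k=k^*$ for which $\rho_k=\min(m,p)$ or $k+\sum_{j\le k}j(\rho_j-\rho_{j-1})\ge n$.

Write $\Omega=\Omega_{k^*}=(\omega_1,\dots,\omega_r)^T$, and let $q_i$ be the step at which $\omega_i$ was appended. Then $q_1\le\dots\le q_r$, and $\Omega_j$ consists of the $\omega_l$ with $q_l\le j$. Finally, put

$$v=\dot\Omega=a+bu,\qquad a=L_f\Omega,\quad b=L_g\Omega .$$

The matrix $b$ has full row rank on $U$, and $a(0)=0$.

### The normal form

**Theorem.** *Assume (I) or (II).*

**(a)** *There are smooth functions $\xi=(\xi_{i,j})$, $1\le i\le r$, $1\le j\le q_i$, vanishing at $0$, such that on $U$*

$$
\begin{aligned}
\dot\xi_{i,j}&=\xi_{i,j+1}+\sum_{l:\ q_l\le j}\delta_{i,j,l}(x)\,v_l+\sigma_{i,j}(x)\,u\qquad(j<q_i),\\
\dot\xi_{i,q_i}&=v_i .
\end{aligned}\tag{3}
$$

*The coefficients are smooth, and $\sigma_{i,j}=0$ on $X_j$. In particular, $\sigma_{i,j}\equiv0$ in case (I).*

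**(b)** *The matrix $d\xi(0)$ has full row rank.*

**(c)** *There is a constant invertible output transformation $y\mapsto(y_e,y_d)$ with $y_{d,i}=\xi_{i,1}$. Near any point $x_0$ where $d\xi$ has full row rank, there are coordinates $(\eta,\xi)$ and an invertible input transformation $\binom{u_e}{u_d}=\binom{E(x)}{b(x)}u$. On every open set where such completions $\eta$ and $E$ exist, the system consists of (3) and*

$$\dot\eta=f_e(x)+g_e(x)u_e+\sum_{l=1}^r\varphi_l(x)v_l,\qquad y_e=h_e(x),\qquad y_{d,i}=\xi_{i,1}.\tag{4}$$

**(d)** *If, in addition, the last $r$ columns of $g\binom Eb^{-1}$ span an involutive distribution, then $\eta$ can be chosen near $x_0$ so that all $\varphi_l=0$.*

In (3), the inequalities $q_l\le j<q_i$ force $l<i$. So (3) has both structural properties asserted in [2]: only $v_1,\dots,v_{i-1}$ occur in the sum, and $\delta_{i,j,l}=0$ for $j<q_l$.

Case (II) with $x_0=0$ is Theorem 3.3.1. Case (I) gives Theorems 3.2.1 and 3.2.2, because Assumption B says exactly that every $x_0\in U$ is allowed in (c). Section 6 explains why the completion to coordinates is necessarily local.

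## 3. Proof of the theorem

**Step 1: the chains.** We have $\omega_i=c_{i,q_i}\Theta_{q_i-1}$, where $c_{i,q_i}$ is a row of $R_{q_i}$. Going backwards, set

$$c_{i,j}=c_{i,j+1}S_j\quad(j<q_i),\qquad \xi_{i,j}=c_{i,j}\Theta_{j-1}\quad(j\le q_i).$$

Then $\dot\xi_{i,q_i}=\dot\omega_i=v_i$. For $j<q_i$, multiply (2), with $k=j$, by the constant row $c_{i,j+1}$:

$$\dot\xi_{i,j}=\xi_{i,j+1}+(c_{i,j+1}P_j)\,\dot\Omega_j+(c_{i,j+1}W_j)\,u .$$

Since $\dot\Omega_j$ consists of the $v_l$ with $q_l\le j$, this proves (a).

**Step 2: one feedback.** Put $\alpha=-b^+a$ and $F=f+g\alpha$. The feedback $u=\alpha(x)$ makes $v=0$, and so removes every term containing a $\delta_{i,j,l}$. Equation (3) becomes

$$d\xi\,F=N\xi+\sigma\alpha.\tag{5}$$

Here $\sigma$ has rows $\sigma_{i,j}$, with $\sigma_{i,q_i}=0$, and $N$ is the nilpotent shift

$$(N\xi)_{i,j}=\xi_{i,j+1}\quad(j<q_i),\qquad (N\xi)_{i,q_i}=0 .$$

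**Step 3: independence.** Let $J=d\xi(0)$. Since $F$, $\sigma$ and $\alpha$ all vanish at $0$, differentiating (5) there gives

$$J\,dF(0)=NJ .$$

Hence the space of rows $\lambda$ with $\lambda J=0$ is invariant under $\lambda\mapsto\lambda N$. If this space is nonzero, then, as $N$ is nilpotent, it contains a row $\lambda\ne0$ with $\lambda N=0$. This means that $\lambda_{i,j}=0$ for $j<q_i$. Therefore

$$0=\lambda Jg(0)=\sum_i\lambda_{i,q_i}L_g\omega_i(0)=(\lambda_{1,q_1},\dots,\lambda_{r,q_r})\,b(0).$$

The rows of $b(0)$ are independent, so $\lambda=0$, a contradiction. This proves (b).

**Step 4: completion.** The rows $c_{i,1}$ are independent, because the differentials $d\xi_{i,1}=c_{i,1}\,dh$ are independent at $0$. Complete these rows to an invertible matrix to get the output transformation.

Complete $b(x_0)$ to an invertible matrix by constant rows $E$. Choose linear functions $\eta$ whose differentials complete the rows of $d\xi(x_0)$ to a basis. Near $x_0$, the matrix $\binom Eb$ is invertible, and $(\eta,\xi)$ is a chart by the inverse function theorem.

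For any completions $\eta$ and $E$, write $g\binom Eb^{-1}=(G_e\ \ G_d)$, where $G_d$ has $r$ columns. Since $u_d=v-a$,

$$\dot x=(f-G_da)+G_eu_e+G_dv .$$

Multiplying by $d\eta$ gives (4), with $(\varphi_1,\dots,\varphi_r)=d\eta\,G_d$. This proves (c).

For (d) we use the standard argument, as in [2]. Since $d\Omega\,G_d=I_r$ and $\Omega$ is part of $\xi$, the distribution $D=\operatorname{im}G_d$ has rank $r$ and satisfies $D\cap\ker d\xi=0$. By Frobenius' theorem, there are $n-r$ functions near $x_0$ whose differentials have common kernel $D$. These differentials, together with $d\xi$, therefore span the cotangent space at $x_0$. Choose $\eta$ among these functions. Then $d\eta\,G_d=0$. ∎

This completes the proof of the three theorems of [2]. The next two sections are additions.

## 4. Assumption B is redundant

**Proposition 1.** *In case (I), $d\xi$ has full row rank at every point of $U$.*

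*Proof.* Here $\sigma=0$, so by (5) the local flow $\phi_t$ of $F$ satisfies $\xi\circ\phi_t=e^{tN}\xi$. Fix $x_0\in U$. For small $|t|$, differentiate this identity at $x_t=\phi_{-t}(x_0)$:

$$d\xi(x_0)\,d\phi_t(x_t)=e^{tN}d\xi(x_t).$$

Suppose that $\lambda\,d\xi(x_0)=0$ with $\lambda\neq0$. Then $\lambda e^{tN}d\xi(x_t)=0$.

Let $l$ be the last chain on which $\lambda$ has a nonzero entry. The row $\lambda e^{tN}$ also vanishes on all chains $i>l$. Let $Y$ be the $l$-th column of $gb^+$. Since $bb^+=I$, the column $d\xi\,Y$ lists the coefficients of $v_l$ in (3). On the chains $i\le l$, its only nonzero entry is a $1$ in position $(l,q_l)$. Consequently

$$0=\lambda e^{tN}d\xi(x_t)Y(x_t)=(\lambda e^{tN})_{l,q_l}=\sum_{j=1}^{q_l}\lambda_{l,j}\frac{t^{q_l-j}}{(q_l-j)!}$$

for all small $|t|$. So every $\lambda_{l,j}$ is zero, contrary to the choice of $l$. ∎

## 5. The chain lengths depend only on the linearization

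Let $A=df(0)$, $B=g(0)$ and $C=dh(0)$. Consider the usual sequence of subspaces from linear geometric control [9],

$$V_1=\ker C,\qquad V_{k+1}=\ker C\cap A^{-1}(V_k+\operatorname{im}B),$$

where inverses denote preimages.

**Proposition 2.** *In both cases, $\rho_k=m-\dim B^{-1}V_k$ for $1\le k\le k^*$. Hence $k^*$ and $q_1,\dots,q_r$ depend only on $(A,B,C)$, and not on any choice made in the algorithm.*

*Proof.* Put $T_j=d\Theta_j(0)$, $Q_j=d\Omega_j(0)$ and $z=Ax+Bu$. Linearizing (2) at $(x,u)=(0,0)$ gives

$$S_jT_{j-1}z=T_jx+P_j(0)Q_jz .$$

The matrix $Q_k$ is the stack of the $R_jT_{j-1}$ for $j\le k$, and each $\binom{R_j}{S_j}$ is invertible. Hence

$$T_jz=0\ \ (0\le j<k)\quad\Longleftrightarrow\quad Q_kz=0\ \text{ and }\ T_jx=0\ \ (1\le j\le k).\tag{6}$$

Since $Q_kB$ has full row rank, the equation $Q_kz=0$ can be solved for $u$ for every $x$. So (6) gives $V_k=\bigcap_{j<k}\ker T_j$ by induction on $k$. Taking $x=0$ in (6) now gives $B^{-1}V_k=\ker Q_kB$, which has dimension $m-\rho_k$. The stopping rule and the $q_i$ are determined by the dimensions and the $\rho_k$. ∎

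## 6. Two points in the wording of [2]

**"Coordinates in $U$."** Before stating Theorem 3.2.1, [2] takes completions $\eta$ and $E$ on all of $U$ without proving that they exist. When they exist, part (c) gives the normal form on all of $U$. In general they exist only locally. For example, on $U=\mathbb R^2$ take

$$\dot x=u,\qquad h(x)=(e^{x_1}\cos x_2-1,\ e^{x_1}\sin x_2)^T .$$

The matrix $L_gh$ is invertible everywhere, so all the hypotheses of Theorems 3.2.1 and 3.2.2 hold, with $q_1=q_2=1$. The state of the normal form must then be the transformed output. This is not injective on $U$, because $h$ is periodic in $x_2$. An unconditional global statement is therefore false.

**The first chain in case (II).** Theorem 3.3.1 lists the condition $\sigma_{1,j}=0$ separately from the conditions for $i>1$. It too must be understood on $X_j$, as in part (a). Indeed, the system

$$\dot x_1=x_2+x_1u,\qquad \dot x_2=u,\qquad y=x_1$$

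satisfies (II), with a single chain of length $2$. Necessarily $\xi_{1,1}=\gamma x_1$ for a constant $\gamma\ne0$. Thus $\sigma_{1,1}=\gamma x_1$, which vanishes on $X_1$ but not identically near $0$.
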